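\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\s}{\sigma}
\newcommand{\bG}{\mathbf G}
\newcommand{\bm}{\mathbf m}
\newcommand{\CO}{\mathcal O}
\newcommand{\CN}{\mathcal N}
\newcommand{\CB}{\mathcal B}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\pa}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\End}{End}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
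\numberwithin{equation}{section}

\begin{document}

\title[Generic Newton points and Traverso's conjectures]{Generic Newton Points and Traverso's Conjectures for Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Affine Deligne-Lusztig variety, generic Newton point, isogeny cutoff, isomorphism number}
\subjclass[2020]{20G25, 11G25, 14L05}

\begin{abstract}
We ask how many digits of an element $g$ of the loop group of an unramified reductive group determine its $\s$-conjugacy class, and how many determine its $\s$-conjugacy class under a hyperspecial or Iwahori subgroup. For $p$-divisible groups these questions are the subject of Traverso's isogeny and truncation conjectures. We show that both answers are governed by the largest gap $\delta$ between the Newton point of $g$ and the generic Newton point of its double coset. About $\delta$ digits suffice for the first question. About $2\delta$ suffice for the second, under a mild condition on the residue characteristic. At hyperspecial level our bounds are attained on every Newton stratum, which confirms an expectation of Lau, Nicole and Vasiu. We also find the optimal bound for the distance from a basic affine Deligne-Lusztig variety in the affine Grassmannian to the building of $\mathbf J_b$.
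\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Fix a nonarchimedean local field $F$, with uniformizer $t$ and residue field $\mathbb F_q$ of characteristic $p$. We write $\breve F$ for its completed maximal unramified extension, $\CO$ for the ring of integers of $\breve F$, and $\s$ for the Frobenius. Let $\bG$ be a connected reductive group over $\CO_F$ and put $\breve G=\bG(\breve F)$. Throughout, $P$ is either $K=\bG(\CO)$ or the standard Iwahori subgroup $I\subset K$, and $C$ is a double coset $Kt^\mu K$ or $IwI$ accordingly. A $\s$-conjugacy class $[b]$ gives the Newton stratum $C\cap[b]$ and the affine Deligne-Lusztig variety
\[X_C(b)=\{uP\in\breve G/P:\ u^{-1}b\s(u)\in C\},\]
usually written $X_\mu(b)$ or $X_w(b)$. The orbits of the $\s$-centralizer $\mathbf J_b(F)$ on $X_C(b)$ correspond to the $\s$-conjugacy classes under $P$ in $C\cap[b]$. These classes are the group-theoretic model for the central leaves of a Shimura variety.

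The largest Newton point occurring in $C$ is its generic Newton point $\nu_C$. For $P=K$ it is the $\s$-average $\mu^\diamond$ of $\mu$. For $P=I$ it is denoted by $\nu_w$, and Viehmann \cite{Vie} described it through the Bruhat order. For split $\bG$ and $w=u_1t^\lambda u_2$ with $\lambda$ superregular, Mili\'cevi\'c \cite{Mi} proved $\nu_w=\lambda-\mathrm{wt}(u_2^{-1},u_1)$, where wt is the weight function of the quantum Bruhat graph. Sadhukhan \cite{Sa} weakened the hypothesis on $\lambda$ to one that is linear in the rank, and Schremmer \cite{Sch} has since computed $\nu_w$ for all $w$.

We show that $\nu_C$ also controls the level at which the other Newton strata, and the leaves in them, are defined. Let $P_n$ be the $n$-th congruence subgroup of $P$. For $g\in C$ we define
\begin{itemize}
\item the \emph{isogeny cutoff} $j(g)$: the least $n\ge1$ such that $P_ng\subset[g]$;
\item the \emph{isomorphism number} $n(g)$: the least $n\ge1$ such that $P_ng\subset\{k^{-1}g\s(k):k\in P\}$.
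\end{itemize}
Finiteness results of this kind, such as those of Vasiu \cite{Va06} and He \cite[Appendix]{He16}, are what allow one to treat Newton strata as finite dimensional varieties.

Sharp bounds have been found mainly for $F=\BQ_p$, $\bG=GL_h$, $P=K$ and $\mu=(1^d,0^c)$. Then $g$ defines a $p$-divisible group $D$, and $j(g)$ and $n(g)$ are the least $n$ such that $D[p^n]$ determines $D$ up to isogeny and up to isomorphism. For $cd>0$, Traverso conjectured that $j(g)\le\lceil cd/h\rceil$ and $n(g)\le\min(c,d)$. Nicole and Vasiu \cite{NV} proved the first conjecture. Lau, Nicole and Vasiu \cite[Theorems 1.2 and 1.3]{LNV} found the maximum of $j(g)$ for each Newton polygon $\nu$, and proved $n(g)\le\lfloor2\nu(c)\rfloor$ for non-ordinary $\nu$. They showed that this bound is attained when $\nu$ is isoclinic, which disproves the second conjecture in its original form. They expected it to be attained for every $\nu$. For $F$-crystals with other Hodge slopes, Xiao \cite{X1,X3} gave bounds in the isoclinic case which are optimal in certain families. To our knowledge, sharp bounds for general $(\bG,\mu)$ have not been available.

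\subsection{Main results}
Let $S$ be the set of $\s$-orbits of simple roots. For $i\in S$, let $\omega_i$ be the sum of the corresponding fundamental weights, taken in the rational span of the roots. We call $i$ a \emph{break} of a dominant $\s$-invariant coweight $\nu$ if $\pa\alpha\nu>0$ for $\alpha\in i$. Let $[b]$ be a class that meets $C$, with Newton point $\nu(b)$, and set
\[\delta_i=\pa{\omega_i}{\nu_C-\nu(b)},\qquad \delta=\max_{i\in S}\delta_i\quad(\delta=0\text{ if }S=\emptyset).\]
For an $F$-crystal, $\delta$ is the largest vertical distance between the Newton and Hodge polygons. For a $p$-divisible group it is $\nu(c)$. For $P=I$ it can be read off from the quantum Bruhat graph by the results quoted above.

\subsubsection{} Our first result holds for all $\bG$ and all $p$.

\begin{thmA}
Let $j(C,b)$ be the least positive integer $n$ such that $n\ge\delta_i$ for all $i\in S$, and $n>\delta_i$ for all breaks $i$ of $\nu(b)$. Then $j(g)\le j(C,b)$ for every $g\in C\cap[b]$. If $P=K$, equality holds for some $g\in C\cap[b]$.
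\end{thmA}

In particular, for $n\ge1$, all Newton strata of $Kt^\mu K$ are $K_n$-stable if and only if $\pa{\omega_i}\mu\le n$ for all $i$. For $n=1$ this is the minute criterion of G\"ortz, He and Nie \cite{GHN} at hyperspecial level. The invariant $\max_i\pa{\omega_i}\mu$ is studied by Schremmer and Viehmann \cite{SV}, who treat the case where it is less than $2$.

\subsubsection{} For the isomorphism number we use the following condition. The types refer to the $F$-simple factors of $\bG_{\rm ad}$, up to Weil restriction.
\begin{itemize}
\item[(H)] The center of $\bG$ is smooth. Moreover $p>2$ for types ${}^2A_n,B_n,C_n,D_n,{}^2D_n$; $p>3$ for types ${}^3D_4,E_6,{}^2E_6,E_7,F_4,G_2$; and $p>5$ for type $E_8$.
\end{itemize}
Note that $GL_h$ satisfies (H) for every $p$.

\begin{thmB}
Suppose that {\rm(H)} holds or that $b$ is basic. Then every $g\in C\cap[b]$ satisfies
\[n(g)\le\begin{cases}\max(1,\lfloor2\delta\rfloor),&\text{if }P=K;\\ \lfloor2\delta\rfloor+1,&\text{if }P=I.\end{cases}\]
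If {\rm(H)} holds and $P=K$, equality holds for some $g\in C\cap[b]$.
\end{thmB}

This gives the largest isomorphism number of an $F$-crystal with any prescribed Hodge and Newton polygons. In particular it confirms the expectation of \cite{LNV} for all $p$. We do not know whether (H) can be removed, and we make no claim of optimality for $P=I$.

\subsubsection{} Let $\CB$ be the reduced building of $\breve G$. For basic $b$, the building of $\mathbf J_b$ is the fixed point set $\CB^{b\s}$. Rapoport and Zink \cite{RZ} proved that affine Deligne-Lusztig varieties lie at bounded distance from it; see also \cite{CN}. For $uP\in\breve G/P$ and $y\in\CB$, choose an apartment containing $y$ and the facet of $uPu^{-1}$. Let $\dist(uP,y)$ be the least $r\ge0$ such that $a(y)\ge-r$ for all affine roots $a$ that are non-negative on this facet.

\begin{thmC}
Let $b$ be basic, so that $\delta=\max_i\pa{\omega_i}{\nu_C}$. For every $uP\in X_C(b)$ there is $y\in\CB^{b\s}$ with $\dist(uP,y)\le\delta$. If $P=K$, then $\delta$ cannot be replaced by a smaller number.
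\end{thmC}

For isoclinic $p$-divisible groups this corresponds to the bound for the minimal height in \cite[Theorem 1.5]{LNV}.

\subsection{Strategy}
The proofs in \cite{LNV} deform a $p$-divisible group to one with a cyclic Dieudonn\'e module. We use no deformation. In Section \ref{sec:ball} we attach a generic Newton point $\nu_r(g)$ to the ball of radius $|t|^r$ around $g$. Its coordinates are convex in $r$, and they satisfy an integrality condition at the breaks. This yields a Schwarz lemma for Newton points, from which the bound in Theorem A follows. The argument is modelled on the variation of radii of convergence over a disc, cf.\ \cite[Chapter 11]{Ked}. In Section \ref{sec:basic} we deduce the bounds of Theorems B and C for basic $b$ from a fixed point argument.

For general $b$ we bound the denominators of the slope decomposition of the Lie algebra in Section \ref{sec:estimate}. We perturb an iterate of $g\s$ at two places, and each perturbation costs $\delta$ digits. The estimate comes from Steinberg's description of $K_2$ of a field, applied to the cocycle of the Polyakov-Wiegmann identity \cite{PW}. Section \ref{sec:isom} converts it into a bound for $n(g)$. That section extends to reductive groups the equality of the isomorphism number with Vasiu's level torsion, which is due for $GL_h$ to \cite{Va10,LNV,X2,Nie14}. It borrows a dimension count from Gabber and Vasiu \cite{GV} and a linearization argument from Nie \cite{Nie14}.

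The optimality statements are proved in Section \ref{sec:opt}, using the loop version of Steinberg's cross-section studied by Nie \cite{Nie23}.

\section{Preliminary}

\subsection{Notations}
Fix a maximal torus and a Borel subgroup $T\subset B$ over $\CO_F$. Let $\Phi$ be the set of roots, $\Delta$ the set of simple roots, $\rho$ the half sum of the positive roots, and $\le$ the dominance order. Fix Chevalley root homomorphisms $x_\alpha$ over $\CO$, and let $X_\alpha=dx_\alpha(1)\in\fg=\operatorname{Lie}\bG_{\breve F}$. All valuations $v$ are normalized by $v(t)=1$. We put $\breve F_e=\breve F(t^{1/e})$, with ring of integers $\CO_e$, and we let $\s$ fix $t^{1/e}$. In mixed characteristic, varieties over the residue field are taken to be perfect.

We take the vertex fixed by $K$ as the origin of the apartment of $T$. For $y$ in this apartment and $s\ge0$, the Moy-Prasad subgroup $G_{y,s}\subset\breve G$ contains $x_\alpha(a)$ if and only if $v(a)\ge\pa\alpha y+s$. The corresponding lattice is $\fg_{y,s}$. The group $I$ fixes the dominant alcove at the origin.

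Put $f(\alpha)=1$ if $P=I$ and $\alpha>0$, and $f(\alpha)=0$ otherwise. Fix a basis $(\lambda_j)$ of $X_*(T)$. For a tuple $\mathbf s=(s_\alpha,s_j)$, let
\[h(\mathbf s)=\prod_{\alpha>0}x_\alpha(t^{f(\alpha)}s_\alpha)\prod_j\lambda_j(1+s_j)\prod_{\alpha<0}x_\alpha(s_\alpha).\]
For $0<r\in\frac1e\BZ$, the elements $h(\mathbf s)$ with all coordinates in $t^r\CO_e$ form a $\s$-stable group $P_r(\breve F_e)$, normalized by $P$. We have $P_n=P_n(\breve F)$. Let $\Lambda\subset\fg$ be the lattice spanned by the $t^{f(\alpha)}X_\alpha$ and the $d\lambda_j(1)$. If $x$ lies in the facet of $P$, then $P_n=G_{x,n}$ and $t^n\Lambda=\fg_{x,n}$.

When $g$ is fixed, $\theta$ denotes the automorphism $k\mapsto g\s(k)g^{-1}$, and also $\Ad(g)\s$ on $\fg$. Thus $n(g)\le n$ if and only if $P_n\subset\{k^{-1}\theta(k):k\in P\}$. The Kottwitz point is constant on $C$, so the class of an element of $C$ is determined by its Newton point \cite{Kot}.

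The following lemma is well known, cf.\ \cite{Chai}.

\begin{lemma}\label{breaks}
Let $\nu,\nu'$ be dominant $\s$-invariant real coweights with $\nu-\nu'\in\mathbb R\Phi^\vee$. If $\nu\not\le\nu'$, then $\pa{\omega_i}\nu>\pa{\omega_i}{\nu'}$ for some break $i$ of $\nu$.
\end{lemma}
\begin{proof}
Write $\nu-\nu'=\sum_{\alpha\in\Delta}n_\alpha\alpha^\vee$, and let $\eta\ne0$ be the sum of the terms with $n_\alpha>0$. For a Weyl group invariant scalar product, $(\eta|\nu)\ge(\eta|\nu-\nu')\ge(\eta|\eta)>0$. Hence some $\alpha$ has $n_\alpha>0$ and $\pa\alpha\nu>0$. We take $i$ to be its orbit.
\end{proof}

\subsection{Newton points over larger fields}
Let $E$ be a complete discretely valued extension of $\breve F$, with an isometric automorphism extending $\s$. For $g\in\bG(E)$, the Cartan decomposition gives a dominant rational coweight $\inv(g)$, normalized so that $\inv(t^\mu)=\mu$. We have $\inv(gg')\le\inv(g)+\inv(g')$. Put $g^{(N)}=g\s(g)\cdots\s^{N-1}(g)$ and
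\[\nu(g)=\lim_{N\to\infty}\tfrac1N\inv(g^{(N)}).\]
The limit exists and is $\s$-invariant. This follows from Fekete's lemma along the multiples of the order of $\s$ on $X_*(T)$, and from $g^{(N+1)}=g\s(g^{(N)})=g^{(N)}\s^N(g)$. Moreover $\pa{\omega_i}{\nu(g)}=\inf_N\frac1N\pa{\omega_i}{\inv(g^{(N)})}$. The point $\nu(g)$ is unchanged by $\s$-conjugation and by enlarging $E$. For $E=\breve F$ it is the usual Newton point.

For a dominant weight $\omega$ of $\bG_{\rm sc}$, let $V_\omega$ be the Weyl module with lowest weight $-\omega$. It is a projective representation of $\bG$ over $\CO$, and it is defined over $\CO_F$ if $\omega=\omega_i$. Let $A$ be a matrix lifting the action of $g$, and put $\bar v(A)=v(\det A)/\dim V_\omega$. The elementary divisors of $A$ have valuations $\pa\chi{\inv(g)}+\bar v(A)$, where $\chi$ runs over the weights. So if $v(A)$ denotes the least valuation of an entry of $A$, then
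\begin{equation}\label{norm}
\pa\omega{\inv(g)}=\bar v(A)-v(A).
\end{equation}

\begin{lemma}\label{integral}
If $i$ is a break of $\nu(g)$ and $A$ lifts the action of $g$ on $V_{\omega_i}$, then $\pa{\omega_i}{\nu(g)}\in\bar v(A)+v(E^\times)$.
\end{lemma}
\begin{proof}
By \cite[Sections 14.4 and 14.5]{Ked}, the difference module defined by $A\s$ has a filtration with pure graded pieces, and its slopes are the limits of the valuations of the elementary divisors of $A^{(N)}$, divided by $N$. The slopes are therefore $\pa\chi{\nu(g)}+\bar v(A)$. Every weight $\chi\neq-\omega_i$ satisfies $\chi\ge-\omega_i+\alpha$ for some $\alpha\in i$. Hence the least slope $\bar v(A)-\pa{\omega_i}{\nu(g)}$ has multiplicity one. It is the slope of a module of rank one, so it lies in $v(E^\times)$.
\end{proof}

In particular, if $P=K$ and $i$ is a break of $\nu(b)$, then $\delta_i\in\BZ_{\ge0}$.

\subsection{Demazure powers}
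Let $\ell$ and $*$ be the length function and the Demazure product on the Iwahori-Weyl group.

\begin{theorem}[{\cite[Theorem 0.1 and Lemma 3.1]{He21}}]\label{He}
We have $\pa{2\rho}{\nu_w}=\lim_{N}\frac1N\,\ell(w*\s(w)*\cdots*\s^{N-1}(w))$.
\end{theorem}

\subsection{Bounded monoids}
We will use the following standard consequence of Burnside's theorem.

\begin{lemma}\label{burnside}
Let $\Sigma$ be a bounded set of $d\times d$ matrices over $\breve F_e$. If all products of elements of $\Sigma$ have integral eigenvalues, then the monoid $\Gamma$ generated by $\Sigma$ is bounded, and hence preserves a lattice.
\end{lemma}
\begin{proof}
Over a finite extension, $\Gamma$ is block upper triangular with absolutely irreducible diagonal blocks. In each diagonal block $\Gamma$ spans the matrix algebra, and the traces $\tr(\gamma\gamma')$ are integral for $\gamma,\gamma'\in\Gamma$. So the diagonal blocks are bounded. Any block of an element of $\Gamma$ is a sum of products of at most $d$ diagonal blocks of elements of $\Gamma$ and fewer than $d$ off-diagonal blocks of elements of $\Sigma$. So it is bounded as well.
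\end{proof}

\section{The generic Newton point of a ball}\label{sec:ball}
In this section we prove the upper bound in Theorem A. From now until the end of Section \ref{sec:isom}, $g$ is an element of $C\cap[b]$.

\subsection{Definition and first properties}
Let $\mathbf s_m$, $m\in\BZ$, be tuples of independent indeterminates. For $r\in\BQ_{\ge0}$, let $E_r$ be the completion of $\breve F(\mathbf s_m:m\in\BZ)$ for the Gauss valuation in which every indeterminate has valuation $r$. Its value group is $\BZ+r\BZ$. We extend $\s$ by $\s(\mathbf s_m)=\mathbf s_{m+1}$, and we define
\[\tilde g=h(\mathbf s_0)g\in\bG(E_r),\qquad\nu_r(g)=\nu(\tilde g),\qquad\varphi_i(r)=\pa{\omega_i}{\nu_r(g)}.\]

\begin{lemma}\label{ball}
\begin{enumerate}
\item The function $\varphi_i$ is convex and non-increasing on $\BQ_{\ge0}$, with limit $\pa{\omega_i}{\nu(g)}$. In particular $\nu(g)\le\nu_r(g)$.
\item Let $0<r\in\frac1e\BZ$. Then $\inv(\tilde g^{(N)})$ is the largest of the coweights
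\[\inv\big(h_0g\cdot\s(h_1g)\cdots\s^{N-1}(h_{N-1}g)\big),\qquad h_m\in P_r(\breve F_e).\]
In particular $\nu_n(g')=\nu_n(g)$ for $g'\in P_ng$.
\item $\nu_0(g)\le\nu_C$.
\end{enumerate}
\end{lemma}
\begin{proof}
The action of $h(\mathbf s)$ on $V_\omega$ lifts to a matrix over $\CO[\mathbf s]$ whose determinant is a product of powers of the $1+s_j$. Hence $\tilde g^{(N)}$ lifts to a polynomial matrix $A_N$ in $\mathbf s_0,\dots,\mathbf s_{N-1}$, such that $\bar v(A_N)$ does not depend on $r$ and the constant term lifts $g^{(N)}$.

(1) By \eqref{norm}, $\pa{\omega_i}{\inv(\tilde g^{(N)})}$ is a maximum of finitely many functions $a-kr$ with $k\in\BZ_{\ge0}$. It equals $\pa{\omega_i}{\inv(g^{(N)})}$ for large $r$. Now divide by $N$, and recall that $\varphi_i$ is both the limit and the infimum over $N$. The last assertion follows because the characters of $\bG$ take unit values on $h(\mathbf s_0)$.

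(2) The residue field is infinite. So the Gauss valuation of a polynomial is the least valuation of its values on $t^r\CO_e$, and for finitely many polynomials it is attained at a common point. We apply this to the matrices $A_N$ for all fundamental weights and use \eqref{norm}.

(3) If $P=K$, then $\inv(\tilde g)=\mu$, so $\nu_0(g)\le\mu^\diamond$. Let $P=I$. By the Iwahori factorization, the proof of (2) also applies to $r=0$ with $h_m\in I$. Every element of $IwI$ is $\s$-conjugate to an element of $Ig$, so $\nu_0(g)\ge\nu_w$. On the other hand, $\tilde g$ lies in the Iwahori double coset of $w$ in $\bG(E_0)$. Hence $\tilde g^{(N)}$ lies in the double coset of an element below $w*\s(w)*\cdots*\s^{N-1}(w)$. Theorem \ref{He} gives $\pa{2\rho}{\nu_0(g)}\le\pa{2\rho}{\nu_w}$, and therefore $\nu_0(g)=\nu_w$.
\end{proof}

\subsection{A Schwarz lemma}

\begin{proposition}\label{schwarz}
Let $r>0$, and let $i$ be a break of $\nu_r(g)$ such that $\varphi_i(r)>\pa{\omega_i}{\nu(g)}$. Then $\varphi_i(r)+r\le\pa{\omega_i}{\nu_C}$.
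\end{proposition}
\begin{proof}
By convexity, $\nu_r(g)$ is continuous in $r>0$. Choose $e$ with $er\in\BZ$, so large that $i$ is also a break of $\nu_{r+1/e}(g)$. The function $\varphi_i$ is convex and non-increasing, and its limit is less than $\varphi_i(r)$. Hence $\varphi_i(r)-\varphi_i(r+1/e)>0$. By Lemma \ref{integral} this difference lies in $\frac1e\BZ$, so it is at least $1/e$. Convexity now gives $\varphi_i(0)-\varphi_i(r)\ge r$, and we conclude by Lemma \ref{ball}(3).
\end{proof}

\begin{corollary}\label{stable}
If $r>0$ and $r\ge\delta$, then $\nu_r(g)=\nu(g)$.
\end{corollary}
\begin{proof}
Otherwise Lemma \ref{breaks} provides a break $i$ as in Proposition \ref{schwarz}, and then $r<\delta_i$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem A]
Let $n=j(C,b)$ and $g'\in P_ng$. By Lemma \ref{ball} and Corollary \ref{stable}, we have $\nu(g')\le\nu_n(g')=\nu_n(g)=\nu(b)$. Suppose that $\nu(g')\ne\nu(b)$. By Lemma \ref{breaks}, some break $i$ of $\nu(b)=\nu_n(g')$ satisfies $\pa{\omega_i}{\nu(b)}>\pa{\omega_i}{\nu(g')}$. Proposition \ref{schwarz} for $g'$ gives $n\le\delta_i$, contrary to the choice of $n$.
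\end{proof}

\subsection{A consequence for eigenvalues}\label{sec:words}
Let $\dot\nu$ be the Newton cocharacter of $g$. It is fixed by $\theta$ and conjugate to $\nu(g)$. Write $g=u^{-1}b'\s(u)$ with $b'$ decent, cf.\ \cite[4.3]{Kot}. For all sufficiently divisible $d$ we have $g^{(d)}=(d\dot\nu)(t)\,u^{-1}\s^d(u)$ and $u^{-1}\s^d(u)\in P$. Fix such a $d$ and put $z=(d\dot\nu)(t)$. For $0<r\in\frac1e\BZ$ let $H_m=\theta^m(P_r(\breve F_e))$. Then
\begin{equation}\label{period}
g^{(Nd)}\in z^NP,\qquad H_{m+d}=zH_mz^{-1},\qquad\theta^d\Lambda=\Ad(z)\Lambda.
\end{equation}

\begin{lemma}\label{words}
Assume that $r\ge\delta$. Let $V'$ be a representation of $\bG_{\breve F}$, and let $\zeta$ be the eigenvalue of $z$ on $V'$ of least valuation. Let $a_1,\dots,a_l\in H_0H_1\cdots H_{d-1}$ and $n\ge1$. Then $\zeta^{-ln}a_1z^n\cdots a_lz^n$ has integral eigenvalues on $V'$.
\end{lemma}
\begin{proof}
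Let $\gamma=a_1z^n\cdots a_lz^n$ and $N'=dlnN$. By \eqref{period}, $\gamma^N\in H_0H_1\cdots H_{N'-1}\,g^{(N')}P$. The products in Lemma \ref{ball}(2) with $N'$ factors are exactly the elements of $H_0\cdots H_{N'-1}g^{(N')}$. By Corollary \ref{stable},
\[\inv(\gamma^N)\le\inv(\tilde g^{(N')})=N'\nu(g)+o(N).\]
So the entries of $\gamma^N$ on $V'$ have valuation at least $lnN\,v(\zeta)-o(N)$, and the lemma follows.
\end{proof}

\section{The basic case}\label{sec:basic}
In this section $b$ is basic, so $z$ is central. No condition is imposed on $p$.

\begin{proof}[Proof of the upper bound in Theorem C]
Take $g=u^{-1}b\s(u)$. We must find $y\in\CB^{g\s}$ with $\dist(P,y)\le\delta$. Let $e$ be prime to $p$ and let $r\in\frac1e\BZ$ with $r>\delta$. Since $H_{m+d}=H_m$, the group $H$ generated by all the $H_m$ is generated as a monoid by the bounded set $H_0\cdots H_{d-1}$. Lemmas \ref{words} and \ref{burnside}, applied to the adjoint representation, show that $H$ is bounded modulo the center.

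The fixed point set of $H$ in the building over $\breve F_e$ is therefore nonempty. It is closed and convex, and it is bounded because $H$ is open. It is stable under $g\s$ and under $\mathrm{Gal}(\breve F_e/\breve F)$. By tame descent \cite{Pra}, its circumcenter $y$ lies in $\CB^{g\s}$. Write $y=ky_0$ with $k\in P$ and $y_0$ in the apartment of $T$. Then $P_r(\breve F_e)$ fixes $y_0$, so
\begin{equation}\label{near}
\pa\alpha{y_0}\le f(\alpha)+r\qquad\text{for all }\alpha\in\Phi.
\end{equation}
This says that $\dist(P,y)\le r$. We can take $r$ arbitrarily close to $\delta$, and closed bounded subsets of $\CB^{g\s}$ are compact. The assertion follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem B for basic $b$]
Let $n$ be the asserted bound and put $s=n-\delta\ge0$. Choose $y\in\CB^{g\s}$ such that \eqref{near} holds with $r=\delta$. Then $P_n\subset G_{y,s}$. Applying \eqref{near} to $-\alpha$ gives
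\[\pa\alpha{y_0}+s\ge n-2\delta-f(-\alpha)>f(\alpha)-1,\]
so $G_{y,s}\subset P$. The group $G_{y,s}$ is $\theta$-stable. By Lang's theorem each of its elements has the form $k^{-1}\theta(k)$ with $k\in G_{y,s}$.
\end{proof}

\section{An estimate for the slope decomposition}\label{sec:estimate}

\subsection{Standard groups}
We call $\bG$ \emph{standard} if its center is a torus and there is a closed embedding $\bG\subset GL(V)$ over $\CO_F$ whose trace form $(X,Y)=\tr(XY)$ is perfect on $\operatorname{Lie}\bG$.

If $\bG$ satisfies (H), there is a standard group $\bG'$ with the same adjoint group. Indeed, we may take a product of unramified Weil restrictions of the following groups.
\begin{itemize}
\item The groups $GL_n$, $U_n$, $SO_{2n+1}$, $GSp_{2n}$ and $GSO_{2n}$, with the standard representation. In the last two cases we add the similitude character if $p\mid n$.
\item The adjoint groups of exceptional type or of type ${}^3D_4$, with the adjoint representation.
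\end{itemize}

Until Section \ref{sec:finish} we assume that $\bG$ is standard. Let $\pi_{>0},\pi_0,\pi_{<0}$ be the projectors of $\fg$ onto its parts of positive, zero and negative slope for $\theta$, and let $\pi_{\ge0}=\pi_0+\pi_{>0}$. These are also the projectors defined by the weights of $\dot\nu$. We will prove the following estimate.

\begin{proposition}\label{estimate}
For $X,Y\in\Lambda$ and $m\ge0$, the element $(Y,\theta^m\pi_{\ge0}X)$ has valuation at least $-2\delta$.
\end{proposition}

\subsection{A technical lemma}
Let $E$ be a valued field with valuation ring $\CO_E$. Let $\partial_1,\partial_2$ be derivations of $E$ such that $v(\partial_ja)\ge v(a)$ for all $a\in E$. For $A,A'\in GL_N(E)$ put
\[\psi(A,A')=\tr\big(A^{-1}(\partial_1A)\,(\partial_2A')A'^{-1}\big).\]

\begin{lemma}\label{WZ}
There is a function $\Theta:GL_N(E)\to E/\CO_E$ such that
\[\Theta(AA')=\Theta(A)+\Theta(A')+\psi(A,A').\]
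It vanishes on upper and lower unitriangular matrices, on $GL_N(\CO_E)$, and on the matrices killed by $\partial_1$ or by $\partial_2$.
\end{lemma}
\begin{proof}
The embedding $A\mapsto A\oplus(\det A)^{-1}\oplus1$ changes $\psi$ only by elements of $\CO_E$. So it suffices to treat $SL_N$ with $N\ge3$. The Leibniz rule gives
\[\psi(A,A')+\psi(AA',A'')=\psi(A',A'')+\psi(A,A'A'').\]
Hence $(A,x)(A',x')=(AA',x+x'+\psi(A,A'))$ defines a central extension of $SL_N(E)$ by $E/\CO_E$.

If $U$ is the unitriangular group for any ordering of the basis, then $\psi$ vanishes on $U\times U$. So the lifts $(A,0)$ of the elementary matrices satisfy the Steinberg relations. By Steinberg's theorem \cite[\S9]{Mil}, the kernel of $St_N(E)\to SL_N(E)$ is generated by commutators of lifts of diagonal matrices. These commutators are trivial in our extension, because $\psi$ is integral on pairs of diagonal matrices. We thus obtain a splitting $A\mapsto(A,\Theta(A))$, with $\Theta=0$ on elementary matrices.

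It follows that $\Theta$ vanishes on any subgroup which is generated by elementary matrices and on which $\psi$ is integral. This applies to $U$, to $SL_N(\CO_E)$, and to $SL_N(\ker\partial_j)$.
\end{proof}

\subsection{Proof of Proposition \ref{estimate}}
By semilinearity we may assume that $X$ and $Y$ belong to the given basis of $\Lambda$. Fix $r\in\frac1e\BZ$ with $r>\delta$, and take $d>m$ in Section \ref{sec:words}. Let $h_X(s)$ be $x_\alpha(t^{f(\alpha)+r}s)$ or $\lambda_j(1+t^rs)$, according to $X$, and define $h_Y$ likewise. With indeterminates $s_1,s_2$ fixed by $\s$, put
\[a_1=h_Y(s_1),\qquad a_2=\theta^m(h_X(s_2)),\qquad a=a_1a_2.\]
The values of $a$ on $\CO_e^2$ form a bounded subset of $H_0H_m$. Let $R$ be the localization of $\CO_e[s_1,s_2]$ at the ideal $(t^{1/e},s_1,s_2)$. Then $a_1$ and $a_2$ act on $V$ by invertible matrices over $R[1/t]$.

\subsubsection{The Gauss decomposition of $a$}
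Let $V_1,V_2,\dots$ be the eigenspaces of $z$ on $V\otimes\breve F_e$, in order of increasing valuation, and put $V_{<j}=V_1\oplus\dots\oplus V_{j-1}$. On $V'=\bigwedge^{\dim V_{<j}+1}V$, the eigenspace of $z$ for the eigenvalue $\zeta$ of least valuation is $\det(V_{<j})\otimes V_j\cong V_j$. The projector $\Pi$ onto it is the limit of $\zeta^{-n}z^n$. Let $A_j=\Pi a\Pi$, viewed as an endomorphism of $V_j$.

Letting $n\to\infty$ in Lemma \ref{words}, we see that all products of values of $A_j$ on $\CO_e^2$ have integral eigenvalues. By Lemma \ref{burnside} these values preserve a lattice in $V_j$. We use bases of these lattices from now on. The entries of $A_j$ have only powers of $1+t^rs_1$ and $1+t^rs_2$ as denominators, and they take integral values on $\CO_e^2$. So they lie in $R$. Since $A_j=1$ at the origin, $A_j$ is invertible over $R$.

Let $D_j$ be the principal minor of $a$ on $V_{<j}$, with $D_1=1$. The entries of $A_j$ are the minors bordering $D_j$. By the Schur complement formula, the $j$-th pivot in the block Gauss elimination of $a$ is $A_j/D_j$, and $D_{j+1}=D_j\det(A_j/D_j)$. By induction, all $D_j$ are units of $R$. Hence
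\[a=u_+\bm\,u_-\quad\text{over }R[1/t],\]
where $u_+$ is block lower unitriangular, $u_-$ is block upper unitriangular, and $\bm$ is block diagonal and invertible over $R$. The cocharacter $\dot\nu$ has positive weights on $u_+-1$ and negative weights on $u_--1$.

\subsubsection{Comparing the two factorizations}
We apply Lemma \ref{WZ} to $E=\breve F_e(s_1,s_2)$, with the Gauss valuation for $v(s_1)=v(s_2)=0$, and $\partial_j=\partial/\partial s_j$. The function $\Theta$ vanishes on $a_1,a_2,u_+,\bm$ and $u_-$, and we have $\psi(u_+,\bm)=0$. Computing $\Theta(a)$ in two ways gives
\[\psi(a_1,a_2)-\psi(u_+\bm,u_-)\in\CO_E\cap R[1/t]=R.\]
We evaluate this at $s_1=s_2=0$, where all five matrices equal $1$. At this point $\partial_1a=t^rY$ and $\partial_2a=t^r\theta^mX$. Therefore $\partial_1(u_+\bm)=t^r\pi_{\ge0}Y$ and $\partial_2u_-=t^r\pi_{<0}\theta^mX$, and we obtain
\[t^{2r}(Y,\theta^mX)-t^{2r}(\pi_{\ge0}Y,\pi_{<0}\theta^mX)=t^{2r}(Y,\theta^m\pi_{\ge0}X)\in\CO_e.\]
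Letting $r$ tend to $\delta$ proves the proposition. \qed

\section{Isomorphism number and level torsion}\label{sec:isom}

\subsection{The level torsion}
Consider the lattice $\CN=\CN_{\ge0}\oplus\CN_{<0}$ in $\fg$, where
\[\CN_{\ge0}=\sum_{m\ge0}\theta^m\pi_{\ge0}\Lambda,\qquad\CN_{<0}=\sum_{m\le0}\theta^m\pi_{<0}\Lambda.\]
For $P=K$, following Vasiu \cite{Va10}, we define the \emph{level torsion} $\lt(g)$ as the least $n\ge0$ with $t^n\CN\subset\Lambda$.

\begin{lemma}\label{N}
\begin{enumerate}
\item $\theta^m\pi_0\Lambda\subset\CN_{\ge0}$ for all $m\in\BZ$.
\item $\Lambda\subset(\theta-1)\CN$.
\item $(\Lambda,\CN)\subset t^{-\lfloor2\delta\rfloor}\CO$. In particular $\lt(g)\le\lfloor2\delta\rfloor$ if $P=K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{period}, $\Ad(z^l)\theta^m\pi_{\ge0}\Lambda=\theta^{m+ld}\pi_{\ge0}\Lambda$ lies in $\CN_{\ge0}$ for large $l$. Now $\Ad(z^l)\pi_{\ge0}$ tends to $\pi_0$.

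(2) The lattice $\CN_{\ge0}$ is $\theta$-stable and the residue field is algebraically closed, so $\theta-1$ is surjective on it. Also $(\theta-1)\theta^{-1}=1-\theta^{-1}$ is bijective on $\CN_{<0}$. Finally $\Lambda\subset\CN$.

(3) For $\CN_{\ge0}$ this is Proposition \ref{estimate}. For $m\ge0$ and $X,Y\in\Lambda$ we have $(Y,\theta^{-m}\pi_{<0}X)=\s^{-m}(\theta^m\pi_{>0}Y,X)$, and $\theta^m\pi_{>0}Y\in\CN_{\ge0}$ by (1).
\end{proof}

\subsection{Linearization}
Let $y\in\CB$ lie in a facet whose closure contains the facet of $P$. Then $P_1\subset G_{y,0+}\subset P$. Put $\mathcal L_y=\{k^{-1}\theta(k):k\in G_{y,0+}\}$.

\begin{lemma}\label{linear}
Let $n\ge1$.
\begin{enumerate}
\item If $t^n\Lambda\subset(\theta-1)\fg_{y,0+}$, then $P_n\subset\mathcal L_y$.
\item If $\mathcal L_y\cap P_n$ is dense in $P_n$, then $(\theta-1)\fg_{y,0+}\cap t^n\Lambda$ is dense in $t^n\Lambda$.
\end{enumerate}
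Here density refers to the $t$-adic topology.
\end{lemma}
\begin{proof}
After $\s$-conjugating $g$ by $P$, we may assume that $y$ lies in the apartment of $T$. Let $\pr:\End(V)\to\operatorname{Lie}\bG$ be the orthogonal projection, and let $\log k=\pr(k-1)$ be the quasi-logarithm of \cite{BR,KV}. The map $\pr$ is integral and equivariant, so it respects all Moy-Prasad filtrations. For $k\in G_{y,0+}$ and $h\in G_{y,s}$ with $s>0$,
\begin{equation}\label{log}
\log(kh)-\log k-\log h=\pr\big((k-1)(h-1)\big)\in\fg_{y,s+}.
\end{equation}
Checking on root subgroups and on $T$, we see that $\log$ induces the Moy-Prasad isomorphisms $G_{y,s}/G_{y,s+}\cong\fg_{y,s}/\fg_{y,s+}$. We use them to compare leading terms. The sets $P_n$ and $t^n\Lambda$ have the same leading terms, and $\log(kh)-\log k=\pr(k(h-1))\in t^n\Lambda$ for $h\in P_n$. By successive approximation, $\log:G_{y,0+}\to\fg_{y,0+}$ is bijective and
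\begin{equation}\label{coset}
\log(kP_n)=\log k+t^n\Lambda\qquad(k\in G_{y,0+}).
\end{equation}

The formal inverse of $\log$ is a series $\exp=\sum_j\exp_j$, where $\exp_j:\operatorname{Lie}\bG\to\End(V)$ is an equivariant polynomial map over $\CO_F$, homogeneous of degree $j$. By $T$-equivariance, $\exp_j$ maps $\fg_{y,s}$ into $\End(V)_{y,js}$. So the series converges on $\fg_{y,0+}$ to the inverse of $\log$, and it commutes with $\theta$ term by term. Together with \eqref{log} and \eqref{coset}, this proves the following statement.

(a) Let $Y\in\fg_{y,0+}$ and $k=\exp Y$. Then $k^{-1}\theta(k)\in P_n$ if and only if $\theta Y-Y\in t^n\Lambda$. In that case these two elements have the same leading term.

In the situation of (2), statement (a) shows that the additive group $(\theta-1)\fg_{y,0+}\cap t^n\Lambda$ has all the leading terms of $t^n\Lambda$. Hence it is dense.

For (1), let $h\in P_n\cap G_{y,s}$. Solve $\theta Y-Y=\log h$ with $Y\in\fg_{y,0+}$ and put $k=\exp Y$. By (a), $kh\theta(k)^{-1}\in P_n\cap G_{y,s+}$, and we repeat the step with this element. Since $\theta-1$ commutes with $t$, the successive solutions $Y$ can be chosen to tend to $0$. In the limit we get $k\in G_{y,0+}$ with $kh\theta(k)^{-1}=1$.
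\end{proof}

\subsection{The hyperspecial case}
Let $P=K$. For $n\ge1$ we consider the groups
\[\mathcal A_n=\{k\in K:k^{-1}\theta(k)\in K_n\},\qquad\fa_n=\{Y\in\Lambda:\theta Y-Y\in t^n\Lambda\}.\]
For a parahoric subgroup $Q$, let $Q^+$ be its pro-unipotent radical and $\fq^+\subset\fg$ the corresponding lattice. The next construction goes back to B\'edard \cite{Be}.

\begin{lemma}\label{canonical}
There is a parahoric subgroup $Q\subset K$ such that $\Lambda\cap\theta\fq^+\subset\fq^+$, $\mathcal A_1\subset Q$, and $\mathcal A_1$ has finite image in $Q/Q^+$.
\end{lemma}
\begin{proof}
Put $Q_{(0)}=K$ and $Q_{(j+1)}=(K\cap\theta Q_{(j)})K_1$. This is the parahoric subgroup whose facet is the projection of the facet of $\theta Q_{(j)}$ to the star of the origin, and $\fq_{(j+1)}^+=(\Lambda\cap\theta\fq_{(j)}^+)+t\Lambda$. By induction the sequence decreases and each term contains $\mathcal A_1$. Let $Q$ be its limit. The first two properties follow.

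In an apartment containing the facets of $Q$ and $\theta Q$, every affine root that vanishes on the first vanishes on the second. The two facets have the same dimension, so they have the same affine span. Hence $Q\cap\theta Q$ identifies $Q/Q^+$ with $\theta Q/\theta Q^+$, and $\theta$ induces a Frobenius map on $Q/Q^+$. The image of $\mathcal A_1$ consists of fixed points of this map.
\end{proof}

\begin{proposition}\label{n=lt}
We have $n(g)=\max(1,\lt(g))$. Moreover $K_{n(g)}\subset\mathcal L_y$ for $y$ in the facet of $Q$.
\end{proposition}
\begin{proof}
First let $n=\max(1,\lt(g))$ and $X\in t^n\Lambda\subset\fq^+$. The elements $\theta^m\pi_{<0}X$ with $m\le0$ lie in $\Lambda$, and they lie in $\fq^+$ for $m\ll0$. By Lemma \ref{canonical} they all lie in $\fq^+$. Then $\pi_{\ge0}X=X-\pi_{<0}X\in\fq^+$, and in the same way $\theta^m\pi_{\ge0}X\in\fq^+$ for all $m\ge0$. Thus $t^n\CN\subset\fq^+=\fg_{y,0+}$. Lemmas \ref{N}(2) and \ref{linear}(1) give $K_n\subset\mathcal L_y$, so $n(g)\le n$.

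Now let $n=n(g)$. We first show that

(a) $\fa_{n+1}$ has finite image in $\Lambda/t\Lambda$.

The group $\mathcal A_n$ acts transitively on $K_n$ by $h\mapsto k^{-1}h\theta(k)$, and its normal subgroup $\mathcal A_n\cap Q^+$ has finite index. On each irreducible variety $K_n/K_l$, the orbits of this subgroup are constructible and finite in number, and they are permuted transitively by automorphisms. So they are all Zariski dense, and there is only one. Hence Lemma \ref{linear}(2) applies, and $\theta-1$ induces a bijection $\fa_n/\fa_{n+1}\to t^n\Lambda/t^{n+1}\Lambda$. So $\fa_{n+1}$ has codimension $\dim\bG$ in $\fa_n$. The subgroup $t\fa_n$ has the same codimension in $\fa_n$, because $\Lambda/\fa_n\cong t\Lambda/t\fa_n$ is finite dimensional. Since $t\fa_n=\fa_{n+1}\cap t\Lambda$, this proves (a).

Suppose that $\lt(g)>n$. For $X\in t^{\lt(g)}\Lambda$, put $Y_m=\theta^m\pi_{\ge0}X$ for $m\ge0$ and $Y_m=-\theta^m\pi_{<0}X$ for $m<0$. Then $Y_m\in\Lambda$ and $\theta Y_m-Y_{m+1}\in t^{n+1}\Lambda$ for all $m$. By the minimality of $\lt(g)$, we can choose $X$ and $m_0$ with $Y_{m_0}\notin t\Lambda$.

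The space $\pi_0\fg$ has a $\theta$-fixed basis, so $\theta^l\pi_0X$ is arbitrarily close to $\pi_0X$ for sufficiently divisible $l$. For large such $l$, the sequence $Z_m=Y_m-Y_{m-l}$ satisfies $Z_{m_0}\notin t\Lambda$, and $Z_m\in t^{n+1}\Lambda$ for large $|m|$. For large $N$ it follows that
\[\sum_{|m|\le N}\s^m(\xi)Z_m\in\fa_{n+1}\qquad\text{for all }\xi\in\CO.\]
The reduction of this element is $\sum\bar\xi^{q^m}\bar Z_m$, which takes infinitely many values. This contradicts (a).
\end{proof}

\subsection{Finishing the proof of the upper bound}\label{sec:finish}
Let $n$ be the bound in Theorem B. If $\bG$ is standard, then $P_n\subset\mathcal L_y$ for a suitable $y$. For $P=K$ this follows from Proposition \ref{n=lt} and Lemma \ref{N}(3). For $P=I$, take $y$ in the base alcove. Then $\fg_{y,0+}=\{Z:(\Lambda,Z)\subset t\CO\}$ contains $t^n\CN$ by Lemma \ref{N}(3), and we apply Lemmas \ref{N}(2) and \ref{linear}(1).

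Now let $\bG$ satisfy (H). Let $\bG'$ be a standard group with the same adjoint group, and let $g'\in\bG'(\breve F)$ have the same image $g_{\rm ad}$ as $g$. The number $\delta$ is the same for these three elements. Since the centers are smooth, the groups $P$, $P_n$ and $G_{y,0+}$ of $\bG$ and of $\bG'$ surject onto those of $\bG_{\rm ad}$.

So for $h\in P_n$, the result for $g'$ gives $k\in G_{y,0+}$ and a central element $\zeta$ with $\theta(k)=kh\zeta$. Both $\theta(k)$ and $kh$ are topologically unipotent. Hence so is $\zeta$, and it lies in the first congruence subgroup of the connected center. By Lang's theorem we can modify $k$ so that $\zeta=1$. This proves the upper bound in Theorem B. \qed

\smallskip
The same surjectivity, together with Lang's theorem for the center of $\bG'$, shows that
\begin{equation}\label{transfer}
n(g)\ge n(g_{\rm ad})\ge n(g').
\end{equation}

\section{Optimality of the bounds}\label{sec:opt}
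In this section $P=K$ and $C=Kt^\mu K$.

\subsection{A Hodge-Newton decomposition}
Let $\nu\in\frac1eX_*(T)$ be dominant and $\s$-invariant. Let $M$ be its centralizer, and let $U_\pm$ be the unipotent radicals of the standard and the opposite parabolic subgroup with Levi factor $M$. Let $\pr_0$ and $\pr_{\ge0}$ be the projections of $\mathfrak u_+\oplus\mathfrak m\oplus\mathfrak u_-$ onto $\mathfrak m$ and $\mathfrak u_+\oplus\mathfrak m$. An element of $M(\CO_e)t^\nu$ has Newton point $\nu$, and these are its slope projectors.

\begin{lemma}\label{HN}
Let $0\le\epsilon\in\frac1e\BZ$ and $\bm\in M(\CO_e)$. Let $u_\pm\in U_\pm(\CO_e)$ be congruent to $1$ modulo $t^\epsilon$. Then there are $k\in\bG(\CO_e)$ and $\bm'\in M(\CO_e)$ such that
\[k^{-1}(u_+\bm\,u_-t^\nu)\s(k)=\bm't^\nu,\qquad k\equiv u_+\ \text{ and }\ \bm'\equiv\bm\pmod{t^{\epsilon+1/e}}.\]
\end{lemma}
\begin{proof}
Put $u'=\s^{-1}(t^{-\nu}u_-^{-1}t^\nu)$. Then $\s$-conjugation by $u'u_+$ turns the given element into
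\[(u_+^{-1}u'^{-1}u_+)\,\bm\,(t^\nu\s(u_+)t^{-\nu})\,t^\nu.\]
The element $u'$ and both factors in parentheses are congruent to $1$ modulo $t^{\epsilon+1/e}$. So the result has the original form with $\epsilon+1/e$ in place of $\epsilon$. We iterate and pass to the limit.
\end{proof}

\subsection{Steinberg's cross-section}
Number $S=\{1,\dots,N\}$ in any way and choose a simple root $\alpha_i$ in each orbit. Let $g_i(a)=x_{-\alpha_i}(-a)\dot s_i$ be the image of $\left(\begin{smallmatrix}0&-1\\1&a\end{smallmatrix}\right)$ under the homomorphism $SL_2\to\bG$ attached to $\alpha_i$. For $\mathbf a\in\CO_e^N$ put
\[g_\mu(\mathbf a)=g_1(a_1)\cdots g_N(a_N)t^\mu.\]
The Newton strata of this cross-section were described by Nie \cite{Nie23}. We include a proof of what we need, because we will use the identity \eqref{rescale}.

\begin{lemma}\label{section}
Let $\nu$ be a dominant $\s$-invariant rational coweight with $\mu^\diamond-\nu\in\BQ\Phi^\vee$, and put $\delta_i=\pa{\omega_i}{\mu-\nu}$. Then $g_\mu(\mathbf a)$ has Newton point $\nu$ if and only if $v(a_i)\ge\delta_i$ for all $i$, with equality at the breaks of $\nu$.
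\end{lemma}
\begin{proof}
Let $c=s_1\cdots s_N$. The twisted Coxeter element $c\s$ has no nonzero fixed vector in $\BQ\Phi^\vee$. Hence there is $y\in X_*(T)_\BQ$ with $c^{-1}y-\s y=\mu-\nu$. Put $y_0=y$ and $y_i=s_iy_{i-1}$. Pairing $y_N-y_0$ with $\omega_i$ gives $\pa{\alpha_i}{y_{i-1}}=-\delta_i$. Enlarge $e$ so that $ey$ and $e\nu$ are integral. Then $t^{-y_{i-1}}g_i(a)t^{y_i}=g_i(t^{-\delta_i}a)$, and so
\begin{equation}\label{rescale}
t^{-y}g_\mu(\mathbf a)\s(t^y)=g_\nu(\mathbf a'),\qquad a_i'=t^{-\delta_i}a_i.
\end{equation}

Assume the conditions on the $v(a_i)$. If $i$ is not a break, put $\bm_i=g_i(a_i')\in M(\CO_e)$. If $i$ is a break, then $a_i'$ is a unit, and $g_i(a_i')=x_{\alpha_i}(-1/a_i')\,\bm_i\,x_{-\alpha_i}(1/a_i')$ with $\bm_i=\alpha_i^\vee(1/a_i')$. Now $x_{\alpha_i}$ commutes with the root subgroups of the negative roots in the span of $\alpha_1,\dots,\alpha_{i-1}$. By induction we get
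\begin{equation}\label{cell}
g_\nu(\mathbf a')=u_+\,\bm_1\cdots\bm_N\,u_-\,t^\nu,\qquad u_\pm\in U_\pm(\CO_e).
\end{equation}
Here $u_+$ is the product, over the breaks $i$, of the conjugates of $x_{\alpha_i}(-1/a_i')$ by $\bm_1\cdots\bm_{i-1}$. By Lemma \ref{HN} the Newton point is $\nu$.

For the converse, it suffices to see that every $\mathbf a$ satisfies the conditions for some $\nu$. Minimize $\pa\rho\nu$ on the nonempty rational polyhedron of those $\nu$ that satisfy $\pa{\omega_i}{\mu-\nu}\le v(a_i)$ for all $i$. If the inequality were strict at a break $i$ of the minimizer, we could subtract a small multiple of $\sum_{\alpha\in i}\alpha^\vee$ from it.
\end{proof}

From now on $\nu=\nu(b)$. We take $a_i=t^{\delta_i}\in\CO$ at the breaks and $a_i=0$ otherwise, and we put $g_\circ=g_\mu(\mathbf a)$. Then $g_\circ\in C\cap[b]$.

\begin{proof}[End of the proof of Theorem A]
Let $1\le n<j(C,b)$. Then some $i$ has $n<\delta_i$, or some break $i$ has $n=\delta_i$. Replace $a_i$ by $t^n$ in the first case and by $0$ in the second. The resulting element lies in $K_ng_\circ$, but not in $[b]$ by Lemma \ref{section}. So $j(g_\circ)=j(C,b)$.
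\end{proof}

\begin{proof}[End of the proof of Theorem C]
Here $\mathbf a=0$. Suppose that $g_\circ\s$ fixes a point $y'$ with $\dist(K,y')<r<\delta$, where $r\in\frac1e\BZ$. Then $K_r(\breve F_e)$ fixes $y'$, so all elements of $K_r(\breve F_e)g_\circ$ have central Newton point. By Lemma \ref{section} this fails for $g_\mu(t^r,\dots,t^r)$.
\end{proof}

\subsection{End of the proof of Theorem B}
Assume (H). Every element of the adjoint Newton stratum lifts to $C\cap[b]$, so by \eqref{transfer} we may assume that $\bG$ is standard. We may also assume that $S\neq\emptyset$. By Proposition \ref{n=lt}, it suffices to find $g\in C\cap[b]$ with $\lt(g)>2\delta-1$.

Number $S$ so that $\delta_1=\delta$, and put $X=X_{-\alpha_1}$. For $g\in C\cap[b]$, let $\theta'$, $\pi'_0$ and $\pi'_{\ge0}$ be the operators attached to $t^{-y}g\s(t^y)$, with $y$ as in \eqref{rescale}. Since $\Ad(t^y)X=t^\delta X$, we have
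\[(X,\theta'^m\pi'X)=t^{2\delta}(X,\theta^m\pi X)\qquad\text{for }\pi=\pi_0,\ \pi_{\ge0}.\]
In view of Lemma \ref{N}(1), it is enough to find $g$, $m\ge0$ and $\pi$ such that the left hand side has valuation less than $1$.

By \eqref{cell}, $t^{-y}g_\circ\s(t^y)=u_+\dot c_Mu_-t^\nu$, where $\dot c_M$ is the product of the $\dot s_i$ for those $i$ that are not breaks. By Lemma \ref{HN}, some $k$ $\s$-conjugates this element to $\bm t^\nu$, where $k\equiv u_+$ and $\bm\equiv\dot c_M$ modulo $t^{1/e}$.

\subsubsection{The orbit of $\alpha_1$ is a break}
We take $g=g_\circ$ and $m=0$. The vector $X'=\Ad(u_+^{-1})X$ lies in $X+\operatorname{Lie}B$, and $X\in\mathfrak u_-$. Hence, modulo $t^{1/e}$,
\[(X,\pi'_{\ge0}X)\equiv(X',\pr_{\ge0}X')=(X',X'-X)=-(X',X).\]
The element $u_+$ is the product of $x_{\alpha_1}(-1)$ and an element of the unipotent radical of the standard parabolic subgroup of type $\{\alpha_1\}$. So the coefficient of $X_{\alpha_1}$ in $X'$ is $\pm1$. The trace form is perfect, so $(X',X)$ is a unit.

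\subsubsection{The orbit of $\alpha_1$ is not a break}
Let $\tau=c_M\s$, a twisted Coxeter element of $M$. Every $\tau$-orbit of roots of $M$ sums to zero. So there is $m\ge0$ such that $\beta=\tau^m(-\alpha_1)$ satisfies $\pa\beta{\alpha_1^\vee}>0$. We write $\Gamma(g)=(X,\theta'^m\pi_0'X)$.

Put $\vartheta=\Ad(\bm)\s$ and $X_0=\pr_0\Ad(k^{-1})X$. Modulo $t^{1/e}$, the vector $\Ad(k^{-1})X$ lies in $X+\mathfrak u_+$, so $X_0\equiv X$. We have $\Gamma(g_\circ)=(X_0,\vartheta^mX_0)$. If $\beta=\alpha_1$ this is a unit, and we are done.

Otherwise $\alpha_1-\beta$ is a root of $M$. Its $\tau$-orbit contains a root $\gamma$ with $\pa\gamma y\ge0$. Let $j_0\ge0$ be minimal with $\tau^{j_0}\gamma=\alpha_1-\beta$. Adding a multiple of the order of $\tau$ to $m$, we may assume that $m>j_0$. For $\xi\in\CO$ put
\[\epsilon=\lceil\pa\gamma y\rceil-\pa\gamma y\in[0,1),\qquad g_\xi=x_\gamma(\xi t^{\lceil\pa\gamma y\rceil})\,g_\circ\in C,\qquad h=x_\gamma(\xi t^\epsilon).\]
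Then $t^yk$ $\s$-conjugates $g_\xi$ to $(k^{-1}hk)\bm t^\nu$.

In the rest of this paragraph, congruences are modulo $t^{\epsilon+1/e}$. We have $k^{-1}hk\equiv u_+^{-1}hu_+=u''h$, where $u''\in U_+(\CO_e)$ is trivial modulo $t^\epsilon$. By Lemma \ref{HN}, an element congruent to $u''$ $\s$-conjugates $(k^{-1}hk)\bm t^\nu$ to $\bm't^\nu$, with $\bm'\equiv h\bm$. In particular $g_\xi\in[b]$. The operator $\Ad(u''^{-1})-1$ is divisible by $t^\epsilon$ and maps $\mathfrak m+\mathfrak u_+$ into $\mathfrak u_+$. Hence $\pr_0\Ad(u''^{-1}k^{-1})X\equiv X_0$, and
\[\Gamma(g_\xi)\equiv\big(X_0,(\Ad(h)\vartheta)^mX_0\big).\]

Write $\Ad(x_\alpha(a))=\sum_la^lD_\alpha^{(l)}$ and expand the right hand side. We find that $t^{-\epsilon}(\Gamma(g_\xi)-\Gamma(g_\circ))$ is integral, and that its image in the residue field is
\begin{equation}\label{poly}
\sum_{\mathbf l}u_{\mathbf l}\,\big(X,\ D_\gamma^{(l_0)}D_{\tau\gamma}^{(l_1)}\cdots D_{\tau^{m-1}\gamma}^{(l_{m-1})}X_\beta\big)\,\bar\xi^{\,\sum_jl_jq^j}.
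\end{equation}
Here the $u_{\mathbf l}$ are nonzero constants. The tuple $\mathbf l=(l_j)$ runs over the nonzero tuples if $\epsilon=0$, and over the tuples with sum $1$ if $\epsilon>0$. A term vanishes unless $\sum_jl_j\tau^j\gamma=\tau^{j_0}\gamma$ and all $l_j\le2$, where $2$ is replaced by $3$ in type $G_2$.

The tuple whose only nonzero entry is $l_{j_0}=1$ contributes a nonzero multiple of $\bar\xi^{q^{j_0}}$, because the structure constants are units under (H). We claim that no other nonzero term has this exponent. If all $l_j<q$, this follows from the uniqueness of expansions in base $q$. By (H), the only other case is $q=2$ with all $l_j\le2$. Then any other tuple with this exponent has entries $2,1,\dots,1$ in positions $j_0-l,\dots,j_0-1$ and zeros elsewhere, for some $1\le l\le j_0$. The condition on the roots becomes
\[(\tau-2)(1+\tau+\dots+\tau^{l-1})\gamma=0.\]
As $\tau$ has finite order, this forces $\tau^l\gamma=\gamma$, contrary to the minimality of $j_0$. The claim is proved.

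So \eqref{poly} is a nonzero polynomial in $\bar\xi$. For a suitable $\xi$, the difference $\Gamma(g_\xi)-\Gamma(g_\circ)$ has valuation $\epsilon<1$. Then $\Gamma(g_\xi)$ or $\Gamma(g_\circ)$ has valuation less than $1$, and Theorem B follows. \qed

\end{document}
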